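\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sV}{\mathsf V}
\newcommand{\sD}{\mathsf D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
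\newcommand{\ini}{{\rm in}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\of}{\omega^\flat}
\newcommand{\os}{\omega^\sharp}
\newcommand{\les}{\lesssim}

\begin{document}
\title{Sharp Transition Thresholds for Strictly Monotone Shear Flows at Low Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 2D Navier--Stokes equations on $\TT\times\R$ near a strictly monotone shear flow. We prove stability, enhanced dissipation and inviscid damping for vorticity perturbations of size $\epsilon\nu^{1/3}$ in $H^s$ for every $s>1/2$, and of size $\epsilon\nu^{1/2-s/3}$ in $H^s$ for $0\le s<1/2$. The estimates last as long as the shear stays spectrally stable, and are global if it always does. The size $\nu^{1/2-s/3}$ is optimal up to a constant for every such shear. In particular, $1/2$ is the critical regularity for the exponent $1/3$.
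\end{abstract}
\maketitle

\section{Introduction}
Let $b_\tau=e^{\tau\p_y^2}b_\ini$ and $b(t,y)=b_{\nu t}(y)$. The shear flow $(b,0)$ solves the Navier--Stokes equations on $\TT\times\R$ with viscosity $\nu$. If $u$ is a perturbation of it, the vorticity $\omega=\p_xu^2-\p_yu^1$ satisfies
\begin{equation}\label{NS}
\p_t\omega+b\p_x\omega-b''u^2+u\cdot\nabla\omega=\nu\Delta\omega,\qquad u=\nabla^\perp\Delta^{-1}\omega .
\end{equation}
Primes on functions of $y$ denote $y$-derivatives. We take $u_\ini\in H^1$, so that there is a unique global solution. We write $f_0$ for the average of $f$ in $x$, and $f_{\neq}=\PP_{\neq}f=f-f_0$.

\subsection{Statement and Discussion of Main Results}
The threshold problem asks how large $\omega_\ini$ can be, in terms of $\nu$, before the linear decay estimates fail. In Sobolev spaces on $\TT\times\R$ the following is known.
\begin{itemize}
\item Couette flow is stable for size $\epsilon\nu^{1/2}$ in $H_x^{\log}L^2_y$ \cite{MZ20} (see also \cite{BVW}), and for size $\epsilon\nu^{1/3}$ in $H^s$ with $s\ge40$ \cite{MZ22} and with $s\geq2$ \cite{WZ23}.
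\item Near Couette flow, data of size $\nu^{1/2-\delta}$ in $H^1_xL^2_y$ can produce growth \cite{LMZ}.
\item Monotone shears that are spectrally stable at all times are globally stable for size $\epsilon\nu^{1/2}$ in $H^{\log}_xL^2_y$ \cite{LZ23}.
\item Beekie and He \cite{BH} proved that monotone shears that are initially spectrally stable, with $b_\ini''$ Gevrey and compactly supported, are stable for size $\epsilon\nu^{1/3}$ in $H^s$, $s\ge2$, up to time $c_*\nu^{-1}$.
\end{itemize}
For channels see \cite{WZ26,LSZ}. We improve the theorem of \cite{BH} in the regularity of the data, in the time interval, and in the class of shears. To our knowledge the thresholds below are new for $s<2$ even for Couette flow.

\begin{assump}\label{as}
{\rm(i)} $\sigma\le b_\ini'\le1/\sigma$ for some $\sigma\in(0,1]$, and $b_\ini''\in H^3(\R)$.

{\rm(ii)} There is $\tau_*\in[0,\infty]$ such that, for all finite $\tau\in[0,\tau_*]$ and all $k\in\mathbb Z\setminus\{0\}$, the Rayleigh operator $b_\tau-b_\tau''(\p_y^2-k^2)^{-1}$ on $L^2(\R)$ has no eigenvalues, embedded or not.
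\end{assump}

For $H\in\{1,2,4,\dots\}$ let $f_H$ be the restriction of $f$ to the frequencies $\xi\in\mathbb Z\times\R$ with $H\le\lb\xi\rb<2H$. We measure the data by
\[
\|f\|_*=\sum_{H\le\nu^{-1/3}}H^{1/2}\|f_H\|_{L^2}+\nu^{-1/6}\Big\|\sum_{H>\nu^{-1/3}}f_H\Big\|_{L^2}.
\]

\begin{theorem}\label{main}
Under Assumption \ref{as} there are $\epsilon_0,\nu_0,c_*,c,C>0$ such that, if $0<\nu<\nu_0$ and
\[
\cE:=\|\omega_\ini\|_*+\|(u^1_\ini)_0\|_{L^2}\le\epsilon_0\nu^{1/3},
\]
then the following hold for $0\le t<t_*:=(\tau_*+c_*)\nu^{-1}$.
\begin{enumerate}
\item Stability:
\[\|\omega(t)\|_{L^2}\le C\|\omega_\ini\|_{L^2},\qquad\|u^1_0(t)\|_{L^2}\le C\cE.\]
\item Enhanced dissipation:
\[\|\omega_{\neq}(t)\|_{L^2}\le Ce^{-c\nu^{1/3}t}\|\PP_{\neq}\omega_\ini\|_{L^2}.\]
\item Inviscid damping:
\[\|\p_xu\|_{L^2([t,t_*);L^2)}\le Ce^{-c\nu^{1/3}t}\min\big\{\|\PP_{\neq}\omega_\ini\|_{L^2},\ \lb t\rb^{-1/2}\cE\big\}.\]
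\end{enumerate}
\end{theorem}

The Cauchy--Schwarz inequality in $H$ gives the Sobolev thresholds.

\begin{corollary}\label{cor}
For each $s\ge0$ there is $\epsilon>0$ such that Theorem \ref{main} applies when $\|(u^1_\ini)_0\|_{L^2}\le\epsilon\nu^{1/3}$ and
\[
\|\omega_\ini\|_{H^s}\le\epsilon\begin{cases}\nu^{1/2-s/3},&0\le s<1/2,\\ \nu^{1/3}|\log\nu|^{-1/2},&s=1/2,\\ \nu^{1/3},&s>1/2.\end{cases}
\]
At $s=1/2$ the logarithm can be dropped if $H^{1/2}$ is replaced by $B^{1/2}_{2,1}$.
\end{corollary}

The next result shows that the smallness condition in Theorem \ref{main}, and the first line of the corollary, cannot be relaxed by more than a constant.

\begin{theorem}\label{sharp}
Let Assumption \ref{as}{\rm(i)} hold and let $s\ge0$. There are $D_0,c,C>0$ such that for $D_0\le D\le\nu^{-1/3}$ there are smooth data with
\[
\|\omega_\ini\|_{H^s}\le CD\nu^{1/2-s/3},\qquad\|\omega_\ini\|_*\le CD\nu^{1/3},\qquad\|(u^1_\ini)_0\|_{L^2}\le C\nu^{1/2},
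\]
whose solution satisfies $\|\omega_{\neq}(\nu^{-1/3}/D)\|_{L^2}\ge cD^{1/2}\|\PP_{\neq}\omega_\ini\|_{L^2}>0$.
\end{theorem}

\begin{remark}
The hypotheses of \cite{BH} imply Assumption \ref{as} with $\tau_*=0$. The case $\tau_*=\infty$ is the spectral hypothesis of \cite{LZ23}; it holds for Couette flow and when $b_\ini''>0$. It does not follow from stability at $\tau=0$, by \cite{LZ24}.
\end{remark}

\begin{remark}
Our estimates are at the level of $L^2$, but they extend the higher-order bounds of \cite[Theorem 1.1]{BH}. For $s\ge2$, that theorem bounds $\|\omega(t,x+tb,y)\|_{H^s}$ and $\|u_{\neq}(t,x+tb,y)\|_{L^2_tH^s}$ by $C\epsilon\nu^{1/3}$ up to a time $t_0\approx\nu^{-1}$. If its hypotheses hold and $\tau_*=\infty$, these two bounds hold for all time. Indeed, parabolic smoothing gives $\|\omega(t)\|_{H^m}\le C_m\nu^{-C_m}\|\omega_\ini\|_{L^2}$ for $t\geq1$. Interpolating with (2), we get $\|\omega_{\neq}(t)\|_{H^m}\le C_mt^{-m}\|\omega_\ini\|_{L^2}$ for $t\ge t_0$ and every $m$. The average $\omega_0$ then solves a heat equation with an equally small source.
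\end{remark}

\begin{remark}
We do not prove that the exponent $1/3$ is optimal for $s>1/2$, nor that the logarithm is needed in $H^{1/2}$.
\end{remark}

\subsection{Outline and Main Challenges}
At time $t\sim T$, enhanced dissipation has not yet removed the horizontal frequencies up to $M=(\nu T^3)^{-1/2}$. We face three difficulties.
\begin{itemize}
\item \emph{Transport is not perturbative.} The large-scale velocity can shift the phase of a mode $|k|\sim M$ by much more than $1$. We let the frequencies $|k|<M^{23/24}$ of the true velocity transport a main part $\of$ of the vorticity. We then use the norm $L^\infty_yL^2_x$, which ignores phases and is propagated because the flow is a twist map.
\item \emph{Echoes.} The term $u^2\p_y\of$ is too large for H\"older's inequality. We remove it with the corrector $\p_y(\zeta\of)$, where $\zeta$ is a vertical displacement. This leaves a remainder $\os$ of size $\nu^{1/2}$ in $L^2$, and replaces the echo multiplier of \cite{WZ23,BH}.
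\item \emph{The nonlocal term.} We need an $L^2$ estimate for the linearized operator with a rough drift, uniformly in time.
\end{itemize}
Several tools are borrowed. Bounded monotone multipliers go back to \cite{Z,BVW}. Separating a remainder of size $\nu^{1/2}$ follows \cite{WZ26}, and splitting off the nonlocal term follows \cite{IJ,BH}. Lemma \ref{LAP} is a limiting absorption principle of the type in \cite{J,CWZ}. We also use the vector field method of \cite{WZZ}, a pointwise version of the functionals in \cite{V}, and the stochastic representation of \cite{CI}. Thin shear layers were used to produce growth in \cite{LMZ}. The proofs below do not rely on the results of \cite{BH}.

\section{Notation and Decomposition}
\subsection{Notations}
Set $N=\nu^{-1/3}$ and $\epsilon=N\cE\le\epsilon_0$. Implicit constants depend only on $b_\ini$ and $\tau_*$. Truncating $u_\ini$ in frequency does not increase $\cE$, so by continuous dependence we may assume that $\hat u_\ini$ has compact support.

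We write $\|\cdot\|$ for the $L^2$ norm, and in mixed norms the time variable comes first. The Fourier variable is $\xi=(k,p)$, and $h_k(y)$ is the $k$th Fourier coefficient in $x$. The projections to $K\le|k|<2K$ and to $|k|\ge K$ are $\PP_K$ and $\PP_{\ge K}$, and sums over $K$ are dyadic. Define
\[
\sV=\p_x\Delta^{-1},\qquad\sR=|D_x||\nabla|^{-1},\qquad\sD=\big(-\nu\Delta+\nu^{1/3}|D_x|^{2/3}+\sR^{3/2}\big)^{1/2},
\]
where $\sV$ and $\sR$ vanish on $k=0$. Thus $u^2=\sV\omega$ and $\|\nabla u^2\|=\|\p_xu\|=\|\sR\omega\|$. On a time interval $J$ we use
\begin{align*}
\|h\|_{X}&=\|h\|_{L^\infty L^2}+\|\sD h\|_{L^2L^2},\\
\|F\|_{Y}&=\inf\{\|F_1\|_{L^1L^2}+\|F_2\|_{L^2L^2}:F=F_1+\sD F_2\},\\
\|h\|_{Z}&=\|h\|_{L^\infty L^2}+\|\sR h\|_{L^2L^2}+\nu^{1/4}\|h\|_{L^4L^\infty_yL^2_x}.
\end{align*}
Since $\|h\|_{L^\infty_yL^2_x}^2\le2\|h\|\|\p_yh\|$, we have $\|h\|_Z\les\|h\|_X$. We will often use
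\begin{equation}\label{Y1}
\|\nabla\cdot F\|_Y\les\nu^{-1/2}\|F\|_{L^2L^2},\qquad\|F_{\neq}\|_Y\le\||D_x|^{-1}\nabla F_{\neq}\|_{L^2L^2}.
\end{equation}
In particular $\|b''\sV h\|_Y\les\|\sR h\|_{L^2L^2}$. Finally,
\[\|h\|_{L^4}\les\|\lb D_x\rb^{1/4}|D_y|^{1/4}h\|\les\nu^{-1/4}\|(\sD+N^{-1/2})h\|.\]
This and its dual give, for $|J|\le N$,
\begin{equation}\label{Y2}
\|h\|_{L^2L^4}\les\nu^{-1/4}\|h\|_X,\qquad\|F\|_Y\les\nu^{-1/4}\|F\|_{L^2L^{4/3}}.
\end{equation}

\subsection{Decomposition}
Let $J_n=[nN,(n+1)N]$, and choose $T_0\in[1,2)$ so that $N/T_0$ is a power of $2$. Let $\cI$ consist of $[0,T_0]$, the intervals $[2^jT_0,2^{j+1}T_0]\subset J_0$ with $j\geq 0$, and the $J_n$ with $n\ge1$. On $I\in\cI$ set
\[
T=|I|,\qquad M=(N/T)^{3/2},\qquad L=M^{23/24},\qquad Q=MT=NM^{1/3}=(\nu T)^{-1/2}.
\]
These are step functions of time. On $J_0$ we have $T\approx1+t$ and $1\le M\le N^{3/2}$, and $\sum_{I\subset J_0}M^{-\alpha}\les1$ for each fixed $\alpha>0$. Write $h=h_<+h_>$, where $h_<$ contains the modes $|k|<L$. For $t\ge N$ we have $M=L=1$ and $h_<=h_0$.

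Given the solution $u$, put $U=(b,0)+u_<$ and define the linear operators
\[
\cT_0=\p_t+b\p_x-\nu\Delta,\quad\cT=\cT_0+u_<\cdot\nabla,\quad\cL^\flat h=\cT h-b''\sV h_<,\quad\cL=\cT_0+u\cdot\nabla-b''\sV.
\]
Equation \eqref{NS} reads $\cL\omega=0$. We split $\omega=\of+\os$ by
\begin{equation}\label{split}
\cL^\flat\of=0,\quad\of(0)=\sum_{H\le N}(\omega_\ini)_H,\qquad\cL\os=-u_>\cdot\nabla\of+b''\sV\of_>.
\end{equation}
Note that $\|\os(0)\|\le\epsilon\nu^{1/2}$.

\section{Bootstrap and Key Linear Estimates}
The vertical displacement is measured by
\[
\cU[h]=\int_{J_0}\sum_{0<|k|<L}|k|^{1/3}\|\widehat{\sV h}(t,k,\cdot)\|_{L^1_p}\,dt.
\]
Cauchy--Schwarz in $p$, $k$ and $t$ gives
\begin{equation}\label{U}
\cU[h]\les\sum_{I\subset J_0}\sum_{K<L}T^{1/2}K^{1/3}\|\sR^{5/4}\PP_{\ge K}h\|_{L^2(I)L^2}.
\end{equation}
Let $\Lambda=\min\{N\lb D_x\rb^{1/3},N^{3/2}\}$. Fix $t_1<t_*$; from now on all time intervals are intersected with $[0,t_1]$. Our \textbf{Hypotheses} are that, for all $n\ge0$ and all $I\subset J_0$,
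\begin{subequations}\label{B}
\begin{align}
\|\Lambda\omega\|_{L^\infty L^2}+N\|u^1_0\|_{L^\infty L^2}+\nu^{-1/2}\|\os\|_{L^\infty L^2}&\le\delta,\label{B1}\\
N^{3/4}\|\omega\|_{L^4(J_n)L^\infty_yL^2_x}+\nu^{-1/2}\|\sR\omega_>\|_{L^2(J_n)L^2}&\le\delta,\label{B2}\\
N\,\cU[\omega]+NT^{1/2}\||D_x|^{1/3}\sR\omega_<\|_{L^2(I)L^2}&\le\delta.\label{B3}
\end{align}
\end{subequations}

\begin{proposition}\label{boot}
If $\delta$ and $\nu$ are small, $\epsilon\le\delta$, and \eqref{B} holds, then \eqref{B} holds with $C\epsilon$ in place of $\delta$.
\end{proposition}

The left sides of \eqref{B} are continuous in $t_1$ and are $O(\epsilon)$ at $t_1=0$. So, for $\epsilon_0\ll\delta$, the proposition gives \eqref{B} for all $t_1<t_*$. In Sections \ref{s:pre}--\ref{s:lin} we assume \eqref{B}.

\begin{proposition}\label{lin}
Let $\cM\in\{\cT_0,\cT,\cL^\flat,\cL\}$. If $\cM h=F$ on an interval $J$ with $|J|\le N$, then
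\begin{equation}\label{lin1}
\|h\|_{X(J)}\les\|h(\inf J)\|+\|F\|_{Y(J)}.
\end{equation}
There is $c>0$ such that, if $h=h_{\neq}$ and $\PP_{\neq}\cM h=F$ for $t\ge N$, then
\begin{equation}\label{lin2}
\|h\|_{\tilde X}:=\sup_{n\ge1}e^{cn}\|h\|_{X(J_n)}\les\|h(N)\|+\sup_{n\ge1}e^{cn}\|F\|_{Y(J_n)}.
\end{equation}
For $\cM=\cT_0$, neither \eqref{B} nor Assumption \ref{as}{\rm(ii)} is needed.
\end{proposition}

By linearity $h$ may also have jumps, provided their $L^2$ norms are added to the norm of $F$. The proof is in Section \ref{s:lin}, and uses only Lemma \ref{vel} from the sections in between.

\section{Preliminaries}\label{s:pre}
The Lipschitz norm adapted to the shear is
\[
\fa(t)=T\|\p_xu^2_<\|_{L^\infty}+\|\p_xu_<\|_{L^\infty}+T^{-1}\|\nabla u_<\|_{L^\infty}.
\]
Since $\p_yu^2=-\p_xu^1$, every vector $V$ satisfies
\begin{equation}\label{aniso}
T^{-1}|V\cdot\nabla u_<^1|+|V\cdot\nabla u^2_<|\les\fa\,(T^{-1}|V^1|+|V^2|).
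\end{equation}

\begin{lemma}\label{vel}
For $I\in\cI$ and $n\ge0$,
\begin{gather}
\|\widehat{\p_xu_<}\|_{L^1(J_n)\ell^1_kL^1_p}+T^{1/2}\|\nabla u_<\|_{L^2(I)L^\infty}+\int_{J_n}\fa\,dt\les\delta,\label{vel1}\\
\|u^1_<\|_{L^\infty}+\|u^1\|_{L^\infty_yL^2_x}+\|u^2_<\|_{L^1(J_n)L^\infty}+\|u^2\|_{L^1(J_n)L^\infty_yL^2_x}\les\delta/N.\label{vel2}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{B1},
\[
\|\widehat{\p_xu_<}\|_{\ell^1L^1}\les\sum_{|k|<L}|k|^{1/2}\|\omega_k\|\les\delta N^{-1}L^{2/3}=\delta T^{-1}M^{-1/36}.
\]
By \eqref{B2}, $\|\omega_<\|_{L^2(I)L^\infty}\les T^{1/4}M^{1/2}\delta N^{-3/4}=\delta T^{-1/2}$. As $\p_yu^1=\p_xu^2-\omega$, this bounds the first two terms of \eqref{vel1} and the last two terms of $\fa$. For the first term of $\fa$, use \eqref{B3} and $T|k|\le N|k|^{1/3}$ for $|k|\le M$.

The bounds on $u^1$ follow from \eqref{B1} and $\|u^1_k\|_{L^\infty}\les|k|^{-1/2}\|\omega_k\|$ for $k\neq0$. Those on $u^2$ follow from \eqref{B3}, \eqref{B2} and $\|u^2_>\|_{L^\infty_yL^2_x}\les\|\sR\omega_>\|$.
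\end{proof}

\begin{lemma}\label{grad}
Let $\cM\in\{\cT_0,\cT,\cL^\flat\}$, and let $J=[0,t]\subset J_0$ or $J\in\cI$. If $\cM h=F$ and $F_0=0$, then
\[
\|\p_xh\|_{X(J)}+(1+|J|)^{-1}\|\p_yh\|_{X(J)}\les\|h(\inf J)\|_{H^1}+\|\nabla F\|_{L^2(J)L^2}.
\]
\end{lemma}
\begin{proof}
Take $\cM=\cL^\flat$; the other cases have fewer terms. Let $S$ be the right side, so that $\|h\|_X\les S$. We have
\[
\cM\p_xh=\p_xF-\p_xu_<\cdot\nabla h,\qquad\cM\p_yh=\p_yF-b'\p_xh+b'''\sV h_<-\p_yu_<\cdot\nabla h.
\]
Let $G_1=\|\p_xh\|_{X(J)}$ and $G_2=\sup_{t\in J}T^{-1}\|\p_yh\|_{X([\inf J,t])}$. The last terms of the two equations have $L^2$ norms $\les\fa(G_1+G_2)$ and $\les T\fa(G_1+G_2)$. We bound $\p_xF$ by \eqref{Y1} and everything else in $L^1L^2$. Then \eqref{lin1} and \eqref{vel1} give $G_1\les S+\delta(G_1+G_2)$ and $G_2\les S+G_1+\delta(G_1+G_2)$.
\end{proof}

\begin{lemma}[Twist]\label{twist}
If $\cT h=F$ on $J_0$, then $\|h(t)\|_{L^\infty_yL^2_x}\les\|h(0)\|_{L^2_xL^\infty_y}+\|F\|_{L^1L^\infty}$.
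\end{lemma}
\begin{proof}
By the maximum principle we may take $F=0$. Let $\Phi_t$ be the area-preserving stochastic flow $d\Phi=U(t,\Phi)dt+\sqrt{2\nu}\,dW$, so that $h(t)=\mathbb E[h(0)\circ\Phi_t^{-1}]$. The noise is additive, so along each path $j=\p_y\Phi_t$ solves $\dot j=j\cdot\nabla U$ with $j(0)=(0,1)$.

Let $G=\sup(T^{-1}|j^1|+|j^2|)$. By \eqref{aniso} and \eqref{vel1}, $|j^2-1|\les\delta G$ and $T^{-1}|j^1|\les\sup|j^2|+\delta G$. Hence $G\les1$ and $\p_y\Phi_t^2\ge1/2$. For any $\theta(y)\ge0$ we get
\[
\int|h(t)|^2\theta\,dxdy\le\mathbb E\int|h(0)|^2\theta(\Phi_t^2)\,dxdy\le2\|h(0)\|_{L^2_xL^\infty_y}^2\|\theta\|_{L^1}.\qedhere
\]
\end{proof}

\section{Analysis of the Transported Part}
Write $[g]=\|g\|_{L^\infty}+M^{-1}\|\p_xg\|_{L^\infty}+Q^{-1}\|\p_yg\|_{L^\infty}$.

\begin{proposition}\label{flat}
At all times, and for all $I\in\cI$,
\begin{gather}
\|\lb D_x\rb^{1/2}\of\|+\|\of\|_{L^\infty_yL^2_x}+\cU[\of]\les\cE,\label{f1}\\
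M^{-1/2}[\of]+\int_I[\cT\of]\,dt\les\cE.\label{f2}
\end{gather}
Moreover, for $I\subset J_0$, $1\le K\le M$ and $n\ge1$,
\begin{equation}\label{f3}
\|\sR\PP_{\ge K}\of\|_{L^2(I)L^2}\les\cE(KT)^{-1/2},\qquad\|\sR\of\|_{L^2(J_n)L^2}\les\cE N^{-1/2}e^{-cn}.
\end{equation}
\end{proposition}

The equation for $\of$ is linear. It therefore suffices to prove these bounds, with $\cE$ replaced by $1$, for the solution of
\[
\cL^\flat h=0,\qquad h(0)=f=f_H,\qquad\|f\|=H^{-1/2},\qquad H\le N.
\]
Let $\cB=1+\cU[h]$, which is finite. We estimate everything in terms of $\cB$ and then show $\cB\les1$.

\subsection{Pointwise Estimates}
By \eqref{lin1} and Lemma \ref{grad}, $\|h\|_{X(J_0)}\les H^{-1/2}$ and $\|\p_xh\|_{X(J_0)}\les H^{1/2}$. Hence, on $J_0$,
\begin{equation}\label{h1}
\|\lb D_x\rb^{1/2}h\|\les1,\qquad\|\PP_{\ge K}h\|_{X}\les\min\{H^{-1/2},H^{1/2}/K\}\le K^{-1/2}.
\end{equation}
The first bound persists for $t\ge N$, where $\cL^\flat=\cT$ commutes with $\p_x$ and contracts $L^2$.

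The source $F=\cT h=b''\sV h_<$ vanishes for $t\geq N$, and
\begin{equation}\label{h2}
\int_I[F]\,dt\les\cU[h]+Q^{-1}T\sup_t\sum_{|k|<L}|k|^{1/2}\|h_k\|\les\cB.
\end{equation}
Since $\|f\|_{L^2_xL^\infty_y}\les1$, Lemma \ref{twist} gives on $J_0$
\begin{equation}\label{h3}
\|h\|_{L^\infty_yL^2_x}\les\cB.
\end{equation}
We claim that
\begin{equation}\label{h4}
[h]\les\cB M^{1/2}.
\end{equation}
Let $\theta=\min\{1+t,N\}\approx T$, $g_1=\nu^{1/2}\theta^{3/2}\p_xh$ and $g_2=(\nu\theta)^{1/2}\p_yh$. Up to errors of size $O(\fa(|g_1|+|g_2|)+[F])$,
\[
\cT g_1=\frac{3\dot\theta}{2\theta}g_1,\qquad\cT g_2=\frac{\dot\theta}{2\theta}g_2-\frac{b'}\theta g_1.
\]
Also $\cT(h^2)\le2hF-2g_2^2/\theta$. Set
\[\mathcal Q=(g_1+\kappa g_2)^2+\kappa^2g_2^2,\qquad \Psi=\mathcal Q+\kappa_1h^2.\]
Diffusion has a good sign in $\cT\mathcal Q$, because $\mathcal Q$ is convex. The terms with $\dot\theta$ contribute at most an absolute constant times $\mathcal Q/\theta$. The term with $b'$ contributes
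\[
-\theta^{-1}b'(2\kappa g_1^2+4\kappa^2g_1g_2)\le-\theta^{-1}b'(\kappa g_1^2-4\kappa^3g_2^2).
\]
Fixing first $\kappa$ and then $\kappa_1$ large, we obtain
\[
\cT\Psi\le-8\theta^{-1}\mathcal Q+C\fa\Psi+C\Psi^{1/2}[F].
\]
Let $\psi(t)=\sup\Psi$. For $0<r\le1$ we have $|h|\le r\|\p_xh\|_{L^\infty}+r^{-1/2}\|h\|_{L^\infty_yL^2_x}$. Taking for $r$ a small multiple of $\nu^{1/2}\theta^{3/2}$ and using \eqref{h3}, we get $\kappa_1h^2\le\psi/2+CM\cB^2$. The maximum principle now gives
\[
\dot\psi\le(-4\theta^{-1}+C\fa)\psi+C\theta^{-1}M\cB^2+C\psi^{1/2}[F].
\]
Bernstein's inequality gives $\psi(0)\les H+\nu H^3\les N$. By \eqref{vel1}, \eqref{h2} and $\sum_{I\subset J_0}M^{-1/2}\les1$, Gr\"onwall's inequality yields $(\theta/N)^{3/2}\psi\les\cB^2$. This is \eqref{h4} on $J_0$.

For $t\ge N$ the norm $\|h\|_{L^\infty}$ does not increase. So \eqref{h3} persists, and the same differential inequality gives \eqref{h4} for all times.

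\subsection{The Vector Field}
Let $a=1/b'$ and $\Gamma h=t\p_xh+\p_y(ah)$. For any vector field $V$,
\begin{equation}\label{div}
\cT\,\nabla\cdot V=\nabla\cdot(\cT V-V\cdot\nabla U).
\end{equation}
Commuting $\Gamma$ with the equation gives $\cL^\flat\Gamma h=\nabla\cdot(\mathbf gh)+E$. Here, with $\phi=\sV h_<$,
\begin{align*}
\mathbf g&=-t\p_xu_<-a\p_yu_<+(0,a'u^2_<),\\
E&=\p_y\big((\p_ta-\nu a'')h-2\nu a'\p_yh\big)+ab'''\phi-b''\p_y\Delta^{-1}\big(a''\phi-2\p_y(a'\phi)\big).
\end{align*}
The last two terms of $E$ come from the identity $\sV(ah_<)=a\phi+\Delta^{-1}(a''\phi-2\p_y(a'\phi))$. They have no zero mode, and their $H^1$ norm is $\les\|\nabla\phi\|$. Since $\p_ta=O(\nu)$, \eqref{Y1} gives $\|E\|_{Y(J_n)}\les\|h\|_{X(J_n)}$.

Define $W$ by $\cL^\flat W=E$ and $W(0)=\p_y(af)$, so that $\|W\|_{X(J_0)}\les H^{1/2}$. Define $V$ by $V(0)=0$ and
\begin{equation}\label{V}
\cL^\flat V^1=\mathbf g^1h+V\cdot\nabla U^1+b''\p_y\Delta^{-1}\PP_{\neq}V^2_<,\qquad\cT V^2=\mathbf g^2h+V\cdot\nabla u^2_<.
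\end{equation}
By \eqref{div} we have $\Gamma h=W+\nabla\cdot V$, that is,
\begin{equation}\label{Gam}
t\p_xh=W+\p_xV^1+\p_y(V^2-ah).
\end{equation}

\begin{lemma}\label{lV}
For $t\in J_0$, $\ \|V^2\|_{L^\infty([0,t])L^2}+T^{-1}\|V^1\|_{X([0,t])}\les\delta\cB Q^{-1/2}$.
\end{lemma}
\begin{proof}
Fix $I\subset J_0$, and let $\beta_K=\|\sR\PP_K\omega_<\|_{L^2(I)L^2}$. By \eqref{B3}, $\beta_K\le\delta K^{-1/3}N^{-1}T^{-1/2}$. Summing over $K<L\le M$,
\begin{equation}\label{beta}
T\sum_KK^{1/2}\beta_K\les\delta Q^{-1/2},\qquad T\sum_KK\beta_K\les\delta T^{-1/2}.
\end{equation}
The first sum gives $\|\nabla u^2_<\|_{L^1(I)L^2_yL^\infty_x}\les\delta Q^{-1/2}$. By \eqref{B1}, also $\|\p_yu_<^1\|_{L^2_yL^\infty_x}\les\delta N^{-1}M^{1/6}\le\delta Q^{-1/2}$. Together with \eqref{h3}, these imply
\begin{equation}\label{g}
T^{-1}\|\mathbf g^1h\|_{L^1(I)L^2}+\|(\mathbf g^2+t\p_xu^2_<)h\|_{L^1(I)L^2}\les\delta\cB Q^{-1/2}.
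\end{equation}

The remaining term $t\p_xu_<^2\,h$ is the echo. Let $\zeta=\sum_K\zeta^K$, where $\cT\zeta^K=-t\p_x\PP_Ku^2_<$ on $I$ and $\zeta^K(\inf I)=0$. By \eqref{Y1}, \eqref{lin1} and Lemma \ref{grad},
\[
\|\zeta^K\|\les T\beta_K,\qquad\|\p_x\zeta^K\|+T^{-1}\|\p_y\zeta^K\|\les TK\beta_K.
\]
The one-dimensional Sobolev inequality in $x$ and \eqref{beta} give $\|\zeta\|_{L^2_yL^\infty_x}\les\delta Q^{-1/2}$ and $\|\nabla\zeta\|\les\delta T^{1/2}$. Hence $\|\zeta h\|\les\delta\cB Q^{-1/2}$ by \eqref{h3}. Next,
\[
\cT(\zeta h)+t\p_xu^2_<h=\zeta F-2\nu\nabla\zeta\cdot\nabla h.
\]
By \eqref{h2} and \eqref{h4}, the norm of the right side in $L^1(I)L^2$ is
\[
\les\delta\cB Q^{-1/2}+\nu T\cdot\delta T^{1/2}\cdot\cB QM^{1/2}\les\delta\cB Q^{-1/2}.
\]
Apply the $L^2$ contraction property of $\cT$ to $V^2-\zeta h$. It shows that $\|V^2\|$ increases on $I$ by at most $C\delta\cB Q^{-1/2}+\int_I\|V\cdot\nabla u^2_<\|\,dt$.

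Now $Q^{-1/2}=(\nu T)^{1/4}$ grows geometrically from one interval to the next. Let
\[G_1=\sup_{t\in J_0}Q^{1/2}T^{-1}\|V^1\|_{X([0,t])},\qquad G_2=\sup_{t\in J_0}Q^{1/2}\|V^2(t)\|.\]
Summing over $I$ and using \eqref{aniso} and \eqref{vel1}, we get $G_2\les\delta(\cB+G_1+G_2)$. Applying \eqref{lin1} to $V^1$, with \eqref{g}, we get $G_1\les G_2+\delta(\cB+G_1+G_2)$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{flat}}
Let $\alpha\in\{1,5/4\}$, and put $\gamma_1=1/2$ and $\gamma_{5/4}=5/8$. On every $I\ne[0,T_0]$ we have $t\ge T$. Applying $\sR^\alpha|D_x|^{-1}\PP_{\ge K}$ to \eqref{Gam} gives
\begin{equation}\label{dec}
\|\sR^\alpha\PP_{\ge K}h\|_{L^2(I)L^2}\les\frac{\|W_{\neq}\|_{X(I)}}{KT}+\frac{\|V^1_{\neq}\|_{X(I)}}T+\frac{\|V^2_{\neq}\|_{L^\infty(I)L^2}}{T^{1/2}}+\frac{\|\PP_{\ge K}h\|_{X(I)}}{T^{\gamma_\alpha}}.
\end{equation}
For the last term we used $\sR^\alpha|D_x|^{-1}|D_y|\le\sR^{\alpha-1}$, the inequality $\|\sR^{1/4}g\|\le\|\sR g\|^{1/4}\|g\|^{3/4}$, and $\|\sR(ag)\|\les\|\sR g\|$. The latter holds by duality, since $a\in W^{1,\infty}$.

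Combining \eqref{dec} with Lemma \ref{lV} and \eqref{h1}, we get for every $I\subset J_0$
\begin{equation}\label{dec2}
\|\sR^\alpha\PP_{\ge K}h\|_{L^2(I)L^2}\les\min\Big\{H^{-1/2},\frac{H^{1/2}}{KT}\Big\}+\delta\cB Q^{-1/2}+T^{-\gamma_\alpha}K^{-1/2}.
\end{equation}
(On $[0,T_0]$ this is just \eqref{h1}.) Inserting the case $\alpha=5/4$ into \eqref{U} gives
\[
\cU[h]\les\sum_{I,K}K^{-1/6}\min\Big\{\frac{KT}H,\frac H{KT}\Big\}^{1/2}+\delta\cB\sum_IM^{-1/6}+\sum_{I,K}T^{-1/8}K^{-1/6}\les1+\delta\cB.
\]
Thus $\cB\les1$, which proves \eqref{f1} and \eqref{f2}. The case $\alpha=1$ of \eqref{dec2} gives the first bound in \eqref{f3}, since $Q\ge KT$.

For $t\ge N$ we have $u_<=(u^1_0,0)$, so all the equations above decouple in $k$. The system \eqref{V} becomes
\[\cT V^2=0,\qquad\cT V^1=a\omega_0h+(b'-\omega_0)V^2,\]
and $\|\omega_0\|_{L^1(J_n)L^\infty}\les\delta$ by \eqref{vel1}. Applying \eqref{lin2} to $h$, $W$, $V^2$ and $V^1$ in turn gives
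\[
\|h_{\neq}\|_{\tilde X}\les1,\qquad\|W_{\neq}\|_{\tilde X}\les H^{1/2},\qquad\|V^2_{\neq}\|_{\tilde X}\les N^{-1/2},\qquad\|V^1_{\neq}\|_{\tilde X}\les N^{1/2}.
\]
Now \eqref{dec} with $K=\alpha=1$ gives the second bound in \eqref{f3}. \qed

\section{Energy Estimates for the Remainder}
\subsection{The Estimate of $u_>\cdot\nabla\of$}
\begin{lemma}\label{echo}
Let $I\in\cI$ and $\beta=\|\sR\omega_>\|_{L^2(I)L^2}$. There is $w$ on $I$ with $w(\inf I)=0$ and
\[
\|w\|_{Z(I)}+\|\cL w+u_>\cdot\nabla\of\|_{Y(I)}\les\epsilon M^{-1/12}\beta.
\]
\end{lemma}
\begin{proof}
Put $\lambda=M/L$ and $\Xi=\cE M^{1/2}T\lambda\beta=\epsilon M^{-1/6}\lambda\beta$. We bound both terms by $\lambda\Xi=\epsilon M^{-1/12}\beta$. We use the identities
\[\nu TQ^2=1,\qquad (MQ)^{1/4}=\nu^{-1/4}T^{-1/2},\qquad M^{-1/2}=\nu^{1/4}T^{3/4}.\]

\emph{Step 1: the corrector.} Let $\cT\zeta=-u^2_>$ with $\zeta(\inf I)=0$. Then
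\begin{equation}\label{z}
M\|\zeta\|_X+\|\p_x\zeta\|_X+T^{-1}\|\p_y\zeta\|_X+(QT)^{-1}\|\p_y^2\zeta\|_X\les\lambda\beta.
\end{equation}
The first three bounds follow from \eqref{Y1}, \eqref{lin1} and Lemma \ref{grad}. For the fourth, write
\[
\cT\p_y^2\zeta=-\p_y(\p_yu^2_>+\p_yU\cdot\nabla\zeta)-\p_yU\cdot\nabla\p_y\zeta.
\]
We estimate the first term by \eqref{Y1} and the second in $L^1L^2$. By \eqref{vel1}, both are $\les\nu^{-1/2}T^{1/2}\beta=QT\beta$.

Set $V=\zeta\of$ and $w=\p_yV$. By \eqref{f2},
\[
|\p_xV|\les\cE M^{1/2}(|\p_x\zeta|+M|\zeta|),\qquad|w|\les\cE M^{1/2}(|\p_y\zeta|+Q|\zeta|).
\]
The first inequality, \eqref{z} and \eqref{Y2} give
\begin{equation}\label{Vx}
\|\p_xV\|_{L^\infty L^2}+\nu^{1/4}\|\p_xV\|_{L^2L^4}+\nu^{1/4}\|\p_xV\|_{L^4L^\infty_yL^2_x}\les\Xi/T.
\end{equation}
Also \eqref{z} gives $\|(1+|D_x|/M+D_y^2/Q^2)\zeta\|\les\lambda\beta/M$. The second inequality and Sobolev embedding in each variable therefore give, at each time,
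\begin{equation}\label{Vy}
\|w\|+Q^{-1/2}\|w\|_{L^\infty_yL^2_x}+M^{-1/4}\|w\|_{L^2_yL^4_x}+(MQ)^{-1/4}\|w\|_{L^4}\les\Xi.
\end{equation}
Since $\|\sR w\|\le\|\p_xV\|$, we conclude that $\|w\|_Z\les\Xi$.

\emph{Step 2: the equation.} The term $\p_y(u^2_>\of)$ cancels, leaving
\begin{align}
\cL w+u_>\cdot\nabla\of={}&\p_x(u^1_>\of)+\p_y(\zeta\cT\of)-\p_yU\cdot\nabla V\notag\\
&-2\nu\p_y(\nabla\zeta\cdot\nabla\of)-b''\sV w+u_>\cdot\nabla w.\label{eq}
\end{align}
The first three terms are $O(\Xi)$ in $L^1L^2$, by \eqref{f2}, \eqref{vel1} and \eqref{z}--\eqref{Vy}. By \eqref{Y1}, the $Y$ norm of the fourth is $\les(\nu T)^{1/2}\cdot T\lambda\beta\cdot Q\cE M^{1/2}=\Xi$, and that of the fifth is $\les\|w\|_Z$.

\emph{Step 3: the last term.} The field $u_>$ contains only modes $|k|\ge L$, and \eqref{B} gives
\begin{equation}\label{ubig}
\|\p_xu_>\|_{L^2L^2}\le\nu^{1/2},\qquad\|\nabla u_>\|_{L^\infty L^2}\les N^{-1}L^{-1/3}=\lambda^{1/3}(\nu T)^{1/2}.
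\end{equation}
Hence
\begin{gather*}
\|u^2_>\|_{L^2L^\infty_yL^4_x}\les L^{-1/4}\|\nabla u_>^2\|_{L^2L^2}\les L^{-1/4}\nu^{1/2},\\
\|u^1_>\|_{L^4L^2_yL^\infty_x}\les L^{-1/2}\|\p_xu_>\|_{L^4L^2}\les L^{-1/2}\lambda^{1/6}\nu^{1/2}T^{1/4}.
\end{gather*}
Write $u_>\cdot\nabla w=\p_y(u^2_>w+u^1_>\p_xV)-\p_yu^2_>\,w-\p_yu^1_>\,\p_xV$. By \eqref{Y1}, \eqref{Y2}, \eqref{Vx} and \eqref{Vy}, the $Y$ norms of the four terms are controlled by
\begin{align*}
\nu^{-1/2}\|u^2_>\|_{L^2L^\infty_yL^4_x}\|w\|_{L^\infty L^2_yL^4_x}&\les\lambda^{1/4}\Xi,\\
\nu^{-1/2}\|u^1_>\|_{L^4L^2_yL^\infty_x}\|\p_xV\|_{L^4L^\infty_yL^2_x}&\les\lambda^{2/3}\Xi,\\
\nu^{-1/4}\|\p_yu^2_>\|_{L^2L^2}\|w\|_{L^\infty L^4}&\les T^{-1/2}\Xi,\\
\nu^{-1/4}\|\p_yu^1_>\|_{L^\infty L^2}\|\p_xV\|_{L^2L^4}&\les\lambda^{1/3}T^{-1/2}\Xi.\qedhere
\end{align*}
\end{proof}

A variant gives estimates that are linear in the nonzero modes of the data. Let $\bar\omega^\flat$ and $\bar\omega^\sharp$ be the heat evolutions of $\of_0(0)$ and $\os_0(0)$.

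\begin{lemma}\label{echo0}
Let $(\cM,\phi)$ be $(\cL,u^2)$ or $(\cL^\flat,u^2_<)$. There is $w$ with $w(0)=0$ and
\[
\|w\|_{Z(J_0)}+\|\cM w+\phi\,\p_y\bar\omega^\flat\|_{Y(J_0)}\les\epsilon\|\sR\omega\|_{L^2(J_0)L^2}.
\]
\end{lemma}
\begin{proof}
We have $\|\p_y^j\bar\omega^\flat\|_{L^\infty}\les\cE N^j$ for $j\le2$, and $\cT_0\bar\omega^\flat=0$. Repeat the previous proof on $J_0$, with the parameters $T=Q=N$, $M=L=1$ and $\beta=\|\sR\omega\|_{L^2(J_0)L^2}$, so that $\Xi=\epsilon\beta$. This time take $\cT_0\zeta=-\phi$ and $w=\p_y(\zeta\bar\omega^\flat)$.

The first term of \eqref{eq} becomes $-\p_y\phi\,\bar\omega^\flat$, which is $O(\Xi)$ in $L^1L^2$. Step 3 applies unchanged, because $u_>$ has no zero mode and satisfies \eqref{ubig} on $J_0$ with the new parameters. The only new term is $u_<\cdot\nabla w$. By \eqref{z}, $\|\p_xw\|_{L^1L^2}+\|\p_yw\|_{L^\infty L^2}\les N\Xi$. So this term is $O(\Xi)$ in $L^1L^2$ by \eqref{vel2}.
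\end{proof}

\subsection{Proof of Proposition \ref{boot}}
On each $I\in\cI$ let $w$ be given by Lemma \ref{echo}, and set $r=\os-w$. At the right endpoint of $I$, the function $r$ jumps by the final value of $w$.

\emph{Short time.} By \eqref{f3}, $\|\sR\of_>\|_{L^2(I)L^2}\les\cE(LT)^{-1/2}=\epsilon\nu^{1/2}M^{-7/48}$. So \eqref{split}, \eqref{lin1}, Lemma \ref{echo} and \eqref{B2} give
\begin{equation}\label{s1}
\|\os\|_{Z(J_0)}+\|\sR\of_>\|_{L^2(J_0)L^2}\les\epsilon\nu^{1/2}\Big(1+\sum_{I\subset J_0}\big(M^{-1/12}+M^{-7/48}\big)\Big)\les\epsilon\nu^{1/2}.
\end{equation}

\emph{Long time.} For $n\ge1$ let $\beta_n$ and $\varphi_n$ be the norms of $\sR\omega$ and $\sR\of$ in $L^2(J_n)L^2$. Let $\beta=\sup_ne^{cn}\beta_n$ and $\varphi=\sup_ne^{cn}\varphi_n$. By \eqref{f3}, $\varphi\les\epsilon\nu^{1/2}$. By Lemma \ref{echo},
\[
\|\cL r\|_{Y(J_n)}+\|w\|_{Z(J_n)}\les\epsilon\beta_n+\varphi_n.
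\]
In particular $\|r\|_{X(J_n)}\les\delta\nu^{1/2}$, by \eqref{lin1} and \eqref{B}. The nonzero and zero modes of $r$ satisfy
\[
\PP_{\neq}\cL r_{\neq}=(\cL r)_{\neq}-u^2\p_yr_0,\qquad(\p_t-\nu\p_y^2)r_0=(\cL r)_0-\p_y(u^2r_{\neq})_0.
\]
Since $\|u^2\|_{L^2(J_n)L^\infty_yL^2_x}\les\beta_n\le\delta\nu^{1/2}$, we have
\[
\|u^2\p_yr_0\|_{L^1(J_n)L^2}\les\delta\beta_n,\qquad\|\p_y(u^2r_{\neq})_0\|_{Y(J_n)}\les\|r_{\neq}\|_{X(J_n)}.
\]
Thus \eqref{lin2} gives $\|r_{\neq}\|_{\tilde X}\les\|\os_{\neq}(N)\|+\varphi+\delta\beta$. On the other hand, $\beta\les\varphi+\|r_{\neq}\|_{\tilde X}+\epsilon\beta$. Therefore
\begin{equation}\label{s2}
\beta+\|r_{\neq}\|_{\tilde X}+\sup_{n\ge1}e^{cn}\|\os_{\neq}\|_{Z(J_n)}\les\|\os_{\neq}(N)\|+\varphi\les\epsilon\nu^{1/2}.
\end{equation}
The sources and the jumps in the heat equation for $r_0$ are now summable in $n$, with sum $\les\epsilon\nu^{1/2}$. Hence $\|\os\|_{Z(J_n)}\les\epsilon\nu^{1/2}$ for all $n\ge0$.

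\emph{Conclusion.} The contribution of $\of$ to each norm of $\omega$ in \eqref{B} is $O(\epsilon)$, by \eqref{f1}, \eqref{f3} and \eqref{s1}. So is that of $\os$. For \eqref{B1} and \eqref{B2} this follows from the bound on $\|\os\|_{Z(J_n)}$. For \eqref{B3} we also use \eqref{U} and $T^{1/2}L^{1/3}=N^{1/2}M^{-1/72}$.

It remains to bound $u^1_0$, which solves $(\p_t-\nu\p_y^2)u_0^1=(u^2\omega)_0$. By the bounds just proved and \eqref{s2}, $\|u^2\|_{L^1([0,t_1])L^\infty_yL^2_x}\les\cE$. Hence $\|u^1_0\|\les\cE+\cE^2$. \qed

\subsection{Proof of Theorem \ref{main}}
We now know \eqref{B} for all $t_1<t_*$. Let $\eta=\|\PP_{\neq}\omega_\ini\|$. We have
\[
\cL(\omega-\bar\omega^\flat-\bar\omega^\sharp)=-u^2\p_y\bar\omega^\flat-u^2\p_y\bar\omega^\sharp,\qquad\cL^\flat(\of-\bar\omega^\flat)=-u^2_<\p_y\bar\omega^\flat,
\]
and both unknowns have initial norm at most $\eta$. Since $\|\p_y\bar\omega^\sharp\|_{L^2L^2}\les\epsilon$, we also have $\|u^2\p_y\bar\omega^\sharp\|_{L^1L^2}\les\epsilon\|\sR\omega\|_{L^2L^2}$. Lemma \ref{echo0} and \eqref{lin1} give
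\[
\|\omega_{\neq}\|_{Z(J_0)}+\|\of_{\neq}\|_{Z(J_0)}\les\eta+\epsilon\|\sR\omega\|_{L^2(J_0)L^2},
\]
and the last term can be absorbed. By \eqref{lin2}, $\varphi\les\|\of_{\neq}\|_{\tilde X}\les\eta$. Then \eqref{s2} gives $\|\omega_{\neq}\|_{Z(J_n)}\les e^{-cn}\eta$ for all $n\geq0$. This proves (2) and the first bound in (3). The second bound in (3) follows from \eqref{f3} with $K=1$, \eqref{s1} and \eqref{s2}, after decreasing $c$.

The bound on $\|\omega\|$ in (1) follows on $J_0$ from \eqref{lin1}. For later times, use the equation $(\p_t-\nu\p_y^2)\omega_0=-\p_y(u^2\omega_{\neq})_0$, whose source has norm $\les e^{-cn}\eta$ in $Y(J_n)$. The bound on $u^1_0$ was proved above. \qed

\section{Analysis of the Linear Equation}\label{s:lin}
\subsection{The Fourier Multiplier}
Let $\mu(r)=\int_0^r\lb r'\rb^{-3/2}dr'$ and $\rho_k=N|k|^{1/3}+|k|$. Let $\chi$ be an even bump function equal to $1$ on $[-1,1]$. For a large constant $A_0\le N$, define $m(0,p)=0$ and
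\[
m(k,p)=\operatorname{sgn}(k)\Big[\mu\Big(\frac p{A_0|k|}\Big)+\mu\Big(\frac p{\rho_k}\Big)\Big]\chi\Big(\frac p{A_0\rho_k}\Big),\qquad k\neq0.
\]
This symbol is bounded and supported in $|p|\les\rho_k$. It satisfies $|\p_km|\les|k|^{-1}$ and $|\p_pm|\les|\xi|^{-1}$.

\begin{lemma}\label{gard}
If $A_0$ is large enough, then $\lb[m,b\p_x]h,h\rb+\nu\|\nabla h\|^2\gtrsim\|\sD h\|^2$.
\end{lemma}
\begin{proof}
Fix $k\ne0$. For a symbol $n(p)$, the operator $i[n(D_y),b]$ has Fourier kernel
\[\frac1{2\pi}\frac{n(p)-n(p')}{p-p'}\widehat{b'}(p-p').\]
Take $n=\mu(\cdot/r)$ with $r\ge A_0$, and let $g=(\p_pn)^{1/2}$. Since $\lb p/r\rb\le\lb p'/r\rb(1+|p-p'|/r)$, the difference quotient equals
\[
g(p)g(p')\big(1+O(r^{-1}|p-p'|\lb p-p'\rb^{1/2})\big).
\]
The main term gives $g(D_y)b'g(D_y)\ge\sigma g(D_y)^2$. In the error, the factor $p-p'$ turns $\widehat{b'}$ into $\widehat{b''}$, and $\int\lb q\rb^{1/2}|\widehat{b''}|\,dq\les1$. By Young's inequality, $i[n,b]\ge\frac\sigma2g(D_y)^2$ when $A_0$ is large.

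The part $\tilde n$ of the symbol removed by $\chi$ satisfies $|\p_p\tilde n|+|\p_p^2\tilde n|\le C(A_0\rho_k)^{-1}$, with $C$ independent of $A_0$. The same argument, with main term $\p_p\tilde n(p)$, gives $\|[\tilde n,b]\|\le C(A_0\rho_k)^{-1}$. So $[m,b\p_x]-\nu\Delta$ is bounded below by the multiplier
\[
\frac\sigma{2A_0}\Big\lb\frac p{A_0k}\Big\rb^{-3/2}+\frac{\sigma|k|}{2\rho_k}\Big\lb\frac p{\rho_k}\Big\rb^{-3/2}+\nu|\xi|^2-\frac{C|k|}{A_0\rho_k}.
\]
Because $\nu\rho_k^3\ge|k|$, the two middle terms control $|k|/\rho_k$, and they absorb the last term for large $A_0$. The first term controls $\sR^{3/2}$. Finally, $\nu^{1/3}|k|^{2/3}\les|k|/\rho_k+\nu k^2$.
\end{proof}

\begin{lemma}\label{trans}
For $v\in\{u,u_<\}$ and any interval $J$ contained in some $J_n$,
\[\int_J|\lb v\cdot\nabla h,mh\rb|\,dt\les\delta\|h\|_{X(J)}^2.\]
\end{lemma}
\begin{proof}
Write $\xi-\xi'=(\ell,q)$ and $j=\max\{|k|,|k'|\}$. Since $v\cdot\nabla$ is skew-symmetric,
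\[
|\lb v\cdot\nabla h,mh\rb|\les\sum_{k,k'}\iint\Sigma\,|\hat\omega(\ell,q)\hat h(\xi)\hat h(\xi')|\,dp\,dp',\qquad\Sigma=|m(\xi)-m(\xi')|\frac{|\ell p'-k'q|}{\ell^2+q^2}.
\]
The kernel $\Sigma$ is symmetric, so assume $|p'|\le|p|$. Then $|p'|\les\rho_j$ wherever $\Sigma\ne0$.

If $|\ell|\le j/2$, then $k$ and $k'$ have the same sign and size. In this case $|m(\xi)-m(\xi')|\les|\ell|/j+\min\{1,|q|/|\xi'|\}$, and multiplying out gives
\begin{equation}\label{SA}
\Sigma\les\min\Big\{1,\frac j{|q|}\Big\}+\frac{\rho_j}j\frac{\ell^2}{\ell^2+q^2}.
\end{equation}
If $|\ell|>j/2$, we have the two bounds
\begin{equation}\label{SB}
\Sigma\les\frac{|\ell|(\rho_\ell+|q|)}{\ell^2+q^2},\qquad\Sigma\les\frac{|\ell|(|p|+|p'|)}{\ell^2+q^2}.
\end{equation}
We apply Young's inequality to four contributions, with $j\sim K$. Below, $h^K$ denotes the part of $h$ with $|k|\sim K$.

\emph{The first term of \eqref{SA}.} By \eqref{B1},
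\[
K^{1/2}\sum_{|\ell|\le K}\|\omega_\ell\|\les\delta(\nu^{1/3}K^{2/3}+\nu^{1/2}K)\les\delta(\nu^{1/3}K^{2/3}+\nu K^2).
\]
Both factors of $h$ have frequency $\sim K$, so this contributes $\les\delta\|\sD h\|^2$.

\emph{The second term of \eqref{SA}, with $|\ell|\ge L$.} We have $\|\widehat{u^2}(\ell,\cdot)\|_{L^1}\les|\ell|^{-1/2}\|\sR\omega_\ell\|$ and $\rho_k\les\nu^{-1/2}\sD$. So this contributes
\[\les\sum_K\rho_K\|h^K\|^2\|\sR\omega_>\|\les\nu^{-1/2}\|\sR\omega_>\|\|\sD h\|\|h\|.\]

\emph{The case $|\ell|>j/2$, with $|\ell|\geq L$.} Here $|\ell|\sim K$, and one factor of $h$ has frequency $\sim K$. The second bound in \eqref{SB} gives
\[
\sum_K\|\sR\omega_>^K\|\big(\|h^K\|\|\nabla h\|+\|\nabla h^K\|\|h\|\big)\les\nu^{-1/2}\|\sR\omega_>\|\|\sD h\|\|h\|.
\]
This contribution and the previous one are acceptable by \eqref{B2}.

\emph{The remaining terms, with $0<|\ell|<L$.} Here $\rho_j/j\les\rho_\ell/|\ell|$ and $\rho_\ell\les N|\ell|^{1/3}$. So the kernel, including the factor $|\hat\omega|$, is $\les N|\ell|^{1/3}|\widehat{u^2_<}|+|\widehat{\p_xu_<}|$. Its norm in $L^1(J_n)\ell^1L^1$ is $O(\delta)$, by \eqref{B3} and \eqref{vel1}.
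\end{proof}

Choose $C_0$ with $C_0+m\ge1$. If $(\cT_0+v\cdot\nabla)h=F$, then Lemma \ref{gard} gives
\[
\frac d{dt}\lb(C_0+m)h,h\rb+c\|\sD h\|^2\le2|\lb v\cdot\nabla h,mh\rb|+2|\lb F,(C_0+m)h\rb|.
\]
Therefore
\begin{equation}\label{pass}
\|h\|_{X(J)}\le C\big(\|h(\inf J)\|+\|F\|_{Y(J)}\big).
\end{equation}
If $v=0$ this holds on every interval, also with $b$ frozen in time. If $v\in\{u,u_<\}$, Lemma \ref{trans} gives it for $|J|\le AN$, provided $\delta$ is small in terms of $A$. In both cases $C$ is independent of $A$.

\subsection{The Nonlocal Term}
\begin{lemma}\label{LAP}
Fix $k\ne0$ and $\bar\tau<\infty$. There is $c_*>0$ such that, for $\nu$ small and $\tau\le\min\{\bar\tau,\tau_*+c_*\}$, solutions of
\[\p_th+ikb_\tau h-\nu\Delta_kh-b_\tau''\sV h=F,\qquad\Delta_k=\p_y^2-k^2,\]
satisfy \eqref{pass} on every interval.
\end{lemma}
\begin{proof}
Write $b=b_\tau$ and $\cG(z)=(z+ikb-\nu\Delta_k)^{-1}$ for $\operatorname{Re}z>0$. Testing with $(C_0+m)\cG g$ gives
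\begin{equation}\label{res}
\|\cG g\|_{H^{-3/4}}+\nu^{1/2}\|\cG g\|_{H^1}\les\|g\|_{H^{3/4}},
\end{equation}
and the same holds for $\cG^*$. We claim that, uniformly in $z$,
\begin{equation}\label{claim}
\|\phi\|_{H^1}\les\|\phi-\sV\cG(z)b''\phi\|_{H^1}.
\end{equation}
Assume this for the moment. Multiplication by $b''$ is compact from $H^1$ to $H^{3/4}$. Hence $1-\sV\cG(z)b''$ has a bounded holomorphic inverse in $\operatorname{Re}z>0$. Extend $F$ by zero, and let $h_P$ solve the problem without the nonlocal term. After a Laplace transform in time, $(1-\sV\cG b'')\sV h=\sV h_P$. The Paley--Wiener theorem gives $\|\sV h\|_{L^2H^1}\les\|h_P\|_X$. The lemma follows by treating $b''\sV h$ as a source in \eqref{pass}.

To prove \eqref{claim} we first identify the weak limits of $\cG$. With $\mathcal Z=(ikb')^{-1}\p_y$ we have
\[
-\p_z\cG=\cG^2=\cG\mathcal Z-\mathcal Z\cG+\nu\cG[\mathcal Z,\p_y^2]\cG.
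\]
So by \eqref{res}, for $g,\tilde g\in C_c^\infty$ the function $\lb\cG(z)g,\tilde g\rb$ is Lipschitz in $z$, uniformly in $\nu$ and $\tau$. For fixed $\kappa>0$ and $g_\kappa=g/(z+\kappa+ikb)$, we have $\cG(z+\kappa)g-g_\kappa=\nu\cG(z+\kappa)\Delta_kg_\kappa=O_\kappa(\nu)$ in $L^2$. Consequently, if $\nu_n\to0$, $\tau_n\to\tau$ and $z_n\to z$, then
\begin{equation}\label{lim}
\lb\cG_n(z_n)g,\tilde g\rb\to\lim_{\kappa\downarrow0}\int\frac{g\,\overline{\tilde g}}{z+\kappa+ikb_\tau}\,dy.
\end{equation}
The limit is $0$ if $|z_n|\to\infty$. By \eqref{res}, this extends to $g,\tilde g\in H^{3/4}$.

Suppose \eqref{claim} fails for every choice of $c_*$ and $\nu_0$. Then there are such sequences, with $\tau\le\tau_*$, and there are $\phi_n$ with $\|\phi_n\|_{H^1}=1$ for which the right side of \eqref{claim} tends to $0$. Along a subsequence, $\phi_n\rightharpoonup\phi$ in $H^1$ and $b_{\tau_n}''\phi_n\to b_\tau''\phi$ in $H^{3/4}$. If $\phi=0$, then \eqref{res} forces $\|\phi_n\|_{H^1}\to0$, so $\phi\ne0$. By \eqref{lim}, $z$ is finite and
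\[
\Delta_k\phi=\lim_{\kappa\downarrow0}\frac{b_\tau''\phi}{b_\tau-c_0-i\kappa/k},\qquad c_0=iz/k.
\]
If $c_0\notin\R$, then $\Delta_k\phi\in L^2$ is an eigenfunction of the Rayleigh operator. If $c_0=b_\tau(y_0)$, pair the equation with $\phi$ and take imaginary parts. The Plemelj formula gives $b_\tau''(y_0)|\phi(y_0)|^2=0$. By Hardy's inequality $b_\tau''\phi/(b_\tau-c_0)\in L^2$, so again $\Delta_k\phi$ is an eigenfunction. This contradicts Assumption \ref{as}(ii).
\end{proof}

\subsection{Proof of Proposition \ref{lin}}
Write $\cM=\cT_0+v\cdot\nabla-\cN$, where $\cN h$ is $0$, $b''\sV h_<$ or $b''\sV h$. We first prove \eqref{pass} for $\cM$ on intervals $J\subset[0,t_1]$ with $|J|\le AN$. The constant will be independent of $A$, provided $\delta$ and $\nu$ are small in terms of $A$.

\emph{Step 1: $v=0$.} The equation decouples in $k$. On each mode the nonlocal term is switched off at most once, so we may assume it is present throughout $J$. By \eqref{Y1},
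\begin{equation}\label{hi}
\|b''\sV h_k\|_Y\les|k|^{-1}\sup_J\|b''\|_{W^{1,\infty}}\|h_k\|_X,
\end{equation}
and $\|b_\tau''\|_{W^{1,\infty}}\to0$ as $\tau\to\infty$. This term is therefore perturbative unless $|k|$ and $\nu\inf J$ are bounded.

In the remaining cases, freeze $b$ at time $\inf J$ and apply Lemma \ref{LAP}; this fixes $c_*$. On $J$, the function $b$ changes by $O(A\nu^{2/3})$ in $L^\infty$, and $b''$ changes by $O(A^{1/2}\nu^{1/3})$ in $W^{1,\infty}$. The freezing errors thus have $Y$ norm at most $C_A\nu^{1/3}\|h_k\|_X$, and are absorbed.

\emph{Step 2: general $v$.} Let $K$ be a large constant, and let $g$ solve $\cT_0g=\cN(1-\PP_{\ge K})h$ with zero data. Then $\tilde h=h-g$ satisfies
\[
(\cT_0+v\cdot\nabla)\tilde h=F+\cN\PP_{\ge K}h-v\cdot\nabla g,\qquad(\cT_0-\cN)g=\cN(1-\PP_{\ge K})\tilde h.
\]
By Step 1, $\|h\|_X\les\|\tilde h\|_X$, uniformly in $K$ and $A$. The function $g$ has only modes $|k|<K$. Differentiating its equation in $y$ gives $\|g\|_X+N^{-1}\|\p_yg\|_X\le C_{A,K}\|h\|_X$. So $\|v\cdot\nabla g\|_{L^1L^2}\le C_{A,K}\delta\|h\|_X$ by \eqref{vel2}. Applying \eqref{pass} to $\tilde h$ and using \eqref{hi},
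\[
\|h\|_X\les\|h(\inf J)\|+\|F\|_Y+(K^{-1}+C_{A,K}\delta)\|h\|_X.
\]
Taking $K$ large and then $\delta$ small proves the claim, and in particular \eqref{lin1}. The same proof applies to $\PP_{\neq}\cM$ acting on functions with no zero mode.

\emph{Step 3: decay.} Let $h=h_{\neq}$, $F=0$ and $|J|=AN$. Applying the claim on $J$ and on its subintervals gives
\[
A\|h(\sup J)\|^2\le\frac CN\int_J\|h\|^2\,dt\le C\|h\|_{X(J)}^2\le C'\|h(\inf J)\|^2.
\]
Fix $A=4C'$. Then the homogeneous solutions decay like $e^{-2ct/N}$ for some $c>0$, and Duhamel's formula gives \eqref{lin2}. \qed

\section{Growth Above the Threshold}
\begin{proof}[Proof of Theorem \ref{sharp}]
Let $k$ be a large fixed integer, let $D\ge D_0\geq k^4$, and put $T=N/D\ge1$. In this proof implicit constants do not depend on $k$ or $D$, and time norms are taken on $[0,T]$. Let $\bar u$ be the heat evolution of
\[
\bar u(0,y)=D^{1/2}N^{-2}\chi(Ty)\cos Ny.
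\]
Then $\|\p_y^j\bar u\|_{L^\infty}\les D^{1/2}N^{j-2}$. Initially, $\|\bar u'\|_{H^s}\le C_sDN^{s-3/2}$, $\|\bar u'\|_*\les D/N$ and $\|\bar u\|\les N^{-3/2}$.

We take $\omega_\ini=-\bar u'(0)+\alpha\operatorname{Re}(e^{ikx}f(y))$, with $\|f\|=1$. As $\alpha\to0$ with $\nu$ fixed, $\alpha^{-1}\omega_{\neq}(T)$ converges in $L^2$ to $\operatorname{Re}(e^{ikx}h(T))$, where
\[
\cT_0h=(b''+\bar u'')\phi-ik\bar uh,\qquad\phi=\sV h,\qquad h(0)=f.
\]
It suffices to find $f\in C_c^\infty$ with $\|h(T)\|\gtrsim D^{1/2}/k$.

Let $f=(kT)^{1/2}f_1(kTy)$, where $f_1\ge0$ is a smooth, $L^2$-normalized function supported in $[-\sigma,\sigma]$. Set $h_P=e^{-ikb_\ini(y)t}f$. Then $\|\nabla h_P\|\les kT$ and $\|\cT_0h_P\|_Y\les kD^{-3/2}$, so $\|h_P\|_X\les1$. For $t\le T$, the phase of $h_P$ stays within $1$ of a constant on its support. Testing against $e^{-k|y|}$ therefore gives $\|\sR h_P\|\gtrsim T^{-1/2}$. Hence $\|\sR h_P\|_{L^2L^2}\approx1$.

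Let $\beta=\|\sR h\|_{L^2L^2}$, and let $\cT_0\zeta=\phi$ with $\zeta(0)=0$. By Lemma \ref{grad}, $k\|\zeta\|_X+T^{-1}\|\p_y\zeta\|_X\les\beta$. So $w=\p_y(\bar u'\zeta)$ satisfies $\|w\|\les D^{1/2}\beta$ and $\|\sR w\|_{L^2L^2}\les D^{-1/2}\beta$. The difference $r=h-h_P-w$ vanishes at $t=0$ and solves
\[
\cT_0r=b''\phi-\bar u'\p_y\phi+ikb'\bar u'\zeta+2\nu\p_y(\bar u''\p_y\zeta)-ik\bar uh-\cT_0h_P.
\]
Up to constants, the $Y$ norms of the terms on the right are at most
\[
k^{-1}\beta,\quad D^{-1/2}\beta,\quad D^{-1/2}\beta,\quad D^{-1}\beta,\quad kD^{-3/2}\|h\|_{L^\infty L^2},\quad kD^{-3/2}.
\]
Also $\|h\|\les1+\|r\|+D^{1/2}\beta$ and $\beta\les1+\|r\|_X+D^{-1/2}\beta$. For $k$ large, \eqref{lin1} gives
\[
\beta\les1,\qquad\|r\|_X+\|\sR(h-h_P)\|_{L^2L^2}\les k^{-1}.
\]
Since $\sV=-ik^{-1}\sR^2$, integrating $\frac d{dt}\lb\zeta,h_P\rb$ yields
\[
\lb\zeta(T),h_P(T)\rb=-\frac ik\int_0^T\lb\sR h,\sR h_P\rb\,dt+O(kD^{-3}).
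\]
Thus $|\lb\zeta(T),h_P(T)\rb|\gtrsim1/k$.

Finally, $\|\bar u''(T)-\bar u''(0)\|_{L^\infty}+\|\bar u'\p_y\zeta\|\les D^{-1/2}$. Hence $h(T)=\bar u''(0)\zeta(T)+O(1)$ in $L^2$. On the support of $h_P$ we have $\bar u''(0)=-D^{1/2}\cos Ny$. We test against $h_P(T)\cos Ny$ and integrate the term containing $\cos2Ny$ by parts. This gives
\[
\|h(T)\|\ge\tfrac12D^{1/2}\big(|\lb\zeta(T),h_P(T)\rb|-CT/N\big)-C\gtrsim D^{1/2}/k,
\]
provided $D_0$ is large enough.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BVW} J. Bedrossian, V. Vicol and F. Wang, \emph{The Sobolev stability threshold for 2D shear flows near Couette}, J. Nonlinear Sci. 28 (2018).
\bibitem{BH} R. Beekie and S. He, \emph{Transition threshold for strictly monotone shear flows in Sobolev spaces}, arXiv:2409.09219.
\bibitem{CWZ} Q. Chen, D. Wei and Z. Zhang, \emph{Linear inviscid damping and enhanced dissipation for monotone shear flows}, Comm. Math. Phys. 400 (2023).
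\bibitem{CI} P. Constantin and G. Iyer, \emph{A stochastic Lagrangian representation of the three-dimensional incompressible Navier--Stokes equations}, Comm. Pure Appl. Math. 61 (2008).
\bibitem{IJ} A. Ionescu and H. Jia, \emph{Non-linear inviscid damping near monotonic shear flows}, Acta Math. 230 (2023).
\bibitem{J} H. Jia, \emph{Uniform linear inviscid damping and enhanced dissipation near monotonic shear flows in high Reynolds number regime (I): the whole space case}, J. Math. Fluid Mech. 25 (2023).
\bibitem{LMZ} H. Li, N. Masmoudi and W. Zhao, \emph{A dynamical approach to the study of instability near Couette flow}, arXiv:2203.10894.
\bibitem{LZ23} H. Li and W. Zhao, \emph{Asymptotic stability in the critical space of 2D monotone shear flow in the viscous fluid}, arXiv:2306.03555.
\bibitem{LZ24} H. Li and W. Zhao, \emph{Viscosity driven instability of shear flows without boundaries}, arXiv:2410.23798.
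\bibitem{LSZ} Z. Li, S. Shen and Z. Zhang, \emph{Asymptotic stability threshold of the 2-D monotone shear flow with no-slip boundary condition}, arXiv:2603.01797.
\bibitem{MZ20} N. Masmoudi and W. Zhao, \emph{Enhanced dissipation for the 2D Couette flow in critical space}, Comm. Partial Differential Equations 45 (2020).
\bibitem{MZ22} N. Masmoudi and W. Zhao, \emph{Stability threshold of two-dimensional Couette flow in Sobolev spaces}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022), 245--325.
\bibitem{V} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. 202 (2009).
\bibitem{WZ23} D. Wei and Z. Zhang, \emph{Nonlinear enhanced dissipation and inviscid damping for the 2D Couette flow}, Tunis. J. Math. 5 (2023).
\bibitem{WZ26} D. Wei and Z. Zhang, \emph{Asymptotic stability threshold of the 2D Couette flow in a finite channel}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 43 (2026), 501--540.
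\bibitem{WZZ} D. Wei, Z. Zhang and H. Zhu, \emph{Linear inviscid damping for the $\beta$-plane equation}, Comm. Math. Phys. 375 (2020).
\bibitem{Z} C. Zillinger, \emph{Linear inviscid damping for monotone shear flows}, Trans. Amer. Math. Soc. 369 (2017).
\end{thebibliography}
\end{document}
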